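\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\scp}[2]{\langle #1|#2\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Thermal Distribution of the Conditional Wave Function in Lattice Systems: Maximal Diagonal Entropy Implies Deep Thermalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose a basis for every spin outside a small region $A$ of a quantum lattice system. A pure state of the whole system then gives $A$ a random conditional wave function. Deep thermalization is the prediction that, under the Schr\"odinger evolution, its distribution approaches a mixture of GAP (Scrooge) measures determined by the Gibbs state. We prove this under a standard hypothesis from the theory of ordinary thermalization: the diagonal entropy of the initial state equals the thermal entropy to leading order in the volume. The result holds for every such initial state and every nearest-neighbor Hamiltonian without resonances, for most times, most positions of $A$, and most \emph{product} bases. It covers all temperatures in one dimension and high temperatures in every dimension. It is enough to choose each single-spin basis at random from two incompatible ones. For spins weakly coupled to an arbitrary host, at any temperature, the limit is $GAP(\rho_\beta)$. The main new step shows that a state whose relative entropy to the Gibbs state is subextensive remains locally thermal after conditioning on the outcomes at all other sites.
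\end{abstract}

\tableofcontents

\section{Introduction}

This paper proves that the wave function of a small part of an interacting lattice system acquires, in the course of time, a thermal probability distribution. The distribution is built from the \emph{GAP measures} of \cite{GLTZ}, also called \emph{Scrooge ensembles} \cite{JRW}, and it depends on the initial state only through the temperature.

Goldstein, Lebowitz, Mastrodonato, Tumulka, and Zangh\`\i\ \cite{GLMTZ} showed that the conditional wave function of a system is nearly GAP-distributed if the basis of its environment is typical for the Haar measure. The vectors of such a basis are highly entangled, whereas the configuration basis that motivated the concept, and the bases used in experiments, are product bases. Moreover, the theorems of \cite{GLMTZ} are static. The approach to equilibrium of all initial states, under suitable hypotheses, is posed there as an open problem. Both matters are central to the study of \emph{deep thermalization} \cite{Cotler,HoChoi,Mark,Review}, where the distribution of the conditional wave function is called the projected ensemble. Wilming and Roth \cite{WR} ask specifically about generic local Hamiltonians, bases such as the computational one, and finite temperature.

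\subsection{Conditional Wave Function in a Product Basis}

Let $\Lambda$ be a set of $N$ sites, let $q\geq2$, and let $\Hilbert=(\CCC^q)^{\otimes\Lambda}\otimes\mathscr K$. The finite-dimensional space $\mathscr K$ is trivial except in Theorems~\ref{thm:weak} and \ref{thm:general}. A \emph{product basis} $b$ consists of an orthonormal basis $b^i$ at each site $i$ and a fixed orthonormal basis of $\mathscr K$. For nonempty $A\subseteq\Lambda$, let $\{b_z\}$ be the resulting basis of the factor complementary to $\Hilbert_A$. For a vector $\psi$ and an operator $\rho$ on $\Hilbert$, put
\be
\psi^z=\scp{b_z}{\psi}\in\Hilbert_A\,,\qquad \rho^z=\scp{b_z}{\rho|b_z}\,.
\ee
The \emph{conditional wave function} of $A$ is $\psi^z/\|\psi^z\|$, where the outcome $z$ has probability $\|\psi^z\|^2$. We call its distribution $\mu_A^{\psi,b}$ and disregard overall phases.

The bases $b^i$ are independent with a common law $\nu$, and $\EEE$ is the corresponding expectation. Let $P_{b^i}$ delete the off-diagonal entries of a matrix in the basis $b^i$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. We assume only that, for some $0<\gamma\leq1$,
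\be\label{gap}
\EEE\,\|P_{b^i}O\|_2^2\leq(1-\gamma)\|O\|_2^2\qquad\text{whenever }\tr O=0\,.
\ee
The uniform law has $\gamma=q/(q+1)$. For spin $\frac12$, using the $x$ axis with probability $p\leq\frac12$ and the $z$ axis otherwise gives $\gamma=p$. Thus $b$ may agree with the computational basis at all but an arbitrarily small fraction of the sites.

\subsection{Summary of Results}

Let $H$ have eigenvalues $E$ and eigenvectors $\phi_E$. We call $H$ \emph{$r$-nonresonant} if its eigenvalues are simple and two sums of $r$ eigenvalues, repetitions allowed, agree only when they have the same terms. We call it \emph{nonresonant} if this holds for all $r$. For spin $\frac12$, Lebesgue-almost every nearest-neighbor Hamiltonian with site-dependent couplings is nonresonant \cite[Prop.~1]{LPC}.

For $\psi_t=e^{-iHt}\psi_0$ write $\overline{X}=\lim_{T\to\infty}T^{-1}\int_0^TX(t)\,dt$, and set
\be
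w_E=|\scp{\phi_E}{\psi_0}|^2\,,\qquad
\omega=\sum_Ew_E|\phi_E\rangle\langle\phi_E|\,,\qquad
\sigma_\beta=\frac{e^{-\beta H}}{\tr e^{-\beta H}}\,.
\ee
Our hypothesis on $\psi_0$ is that the relative entropy $S(\omega\|\sigma_\beta)=\tr\omega(\log\omega-\log\sigma_\beta)$ is small compared to $N$. If $\beta$ is chosen to match the mean energy of $\psi_0$, then
\be
S(\omega\|\sigma_\beta)=S(\sigma_\beta)-\Bigl(-\sum_Ew_E\log w_E\Bigr)
\ee
is the thermal entropy minus the \emph{diagonal entropy}. Ordinary thermalization is derived from this hypothesis in \cite{MAMW}, and from closely related ones in \cite{Tasaki,Mori}.

Theorem~\ref{thm:lattice}, the main result, says that under this hypothesis
\be\label{main}
\mu_A^{\psi_t,b}\approx\Gamma_A^{\sigma_\beta,b}\,,\qquad\text{where}\quad
\Gamma_A^{\rho,b}=\sum_z(\tr\rho^z)\,GAP\Bigl(\frac{\rho^z}{\tr\rho^z}\Bigr)\,,
\ee
for most $t$, most $b$, and most positions of $A$. Theorem~\ref{thm:weak} treats weak coupling, where the mixture reduces to the single measure $GAP(\rho_\beta)$ proposed in \cite{GLTZ,GLMTZ}. Theorem~\ref{thm:product} shows, with no entropy hypothesis, that typical product initial states lead to $\Gamma_A^{\omega,b}$. Theorem~\ref{thm:general} is the general estimate behind the first two.

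The mixtures $\Gamma$ are the \emph{generalized Scrooge ensembles} of Mark et al.\ \cite{Mark}, who argued that nonresonance leads to $\Gamma_A^{\omega,b}$. Mok, Haug, Ho, and Preskill \cite[Prop.~1]{Mok} proved this for the moments under a low-purity assumption. But $\Gamma_A^{\omega,b}$ depends on exponentially many weights and eigenvectors, and it can be far from thermal even when $\omega$ is thermal for all local observables. What is new here is the replacement of $\omega$ by $\sigma_\beta$, and the derivation of the delocalization that the dynamical step needs. Other rigorous results concern entangled random bases \cite{GLMTZ,WR,Mok}, random global states \cite{Cotler,MS,Mok}, or solvable circuits \cite{HoChoi}. In \cite{ITV}, the approach to GAP measures is derived from eigenstate thermalization, building on \cite{GLMTZ}. We know of no earlier proof of \eqref{main} for interacting local Hamiltonians and product bases.

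\subsection{Remarks}

\begin{itemize}
\item \textit{The role of the basis.} The operator $\omega^z$ is conditioned on all other spins, so one global constraint, of negligible entropy, can determine it. Take an even number of spins $\frac12$, $\beta=0$, and for $\omega$ the normalized projection to total spin zero. Then $S(\omega\|\sigma_0)=O(\log N)$. Yet if all spins are measured along a common axis, even a random one, then $N-1$ outcomes determine the last. So the passage from $\omega$ to $\sigma_\beta$ needs an assumption like \eqref{gap}.

\item \textit{The mechanism.} Measure small blocks of spins one after another, in both $\omega$ and $\sigma_\beta$. The relative entropy decreases and stays nonnegative, so a typical block causes almost no loss. We show that if incompatible measurements of a block all cause almost no loss, then the two states differ by an operation \emph{outside} the block (Lemma~\ref{lem:loss}). This property survives the measurement of all remaining spins.

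\item \textit{What is not proved.} We obtain no time scale. In dimension $D\geq2$ we reach low temperatures only for weak coupling. The entropy hypothesis is believed to hold for realistic initial states of nonintegrable systems \cite{ST}, but we do not verify it for a given product state and a given chaotic Hamiltonian; that is also open in the theory of ordinary thermalization. Proposition~\ref{prop:examples} verifies it for a class of initial states and every $H$.
\end{itemize}

\subsection{Definition and Continuity of the GAP Mixtures}

A \emph{test function} is a phase-invariant real function $f$ on the unit sphere of $\Hilbert_A$ with $|f|\leq1$ and Lipschitz constant at most $1$. Put $\tilde f(y)=\|y\|^2f(y/\|y\|)$ and $\tilde f(0)=0$. For a density matrix $\varrho$, the GAP measure is defined by $GAP(\varrho)(f)=\EEE\tilde f(\Psi)$, where $\Psi$ is a centered complex Gaussian vector with covariance $\varrho$. Hence, with $\xi$ a standard complex Gaussian vector in $\Hilbert$ and $a$ any operator,
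\be\label{repr}
\mu_A^{\psi,b}(f)=\sum_z\tilde f(\psi^z)\,,\qquad
\Gamma_A^{aa^*,b}(f)=\EEE_\xi\sum_z\tilde f\bigl((a\xi)^z\bigr)\,.
\ee
We write $\dist(\mu,\mu')=\sup_f|\mu(f)-\mu'(f)|$. This distance metrizes weak convergence, so it controls the moments of every fixed order.

\begin{lemma}\label{lem:cont}
For unit vectors $\psi,\psi'$, operators with $\|a\|_2,\|a'\|_2\leq1$, and density matrices $\varrho,\varrho'$ on $\Hilbert_A$,
\begin{gather*}
\dist(\mu_A^{\psi,b},\mu_A^{\psi',b})\leq3\|\psi-\psi'\|\,,\qquad
\dist(\Gamma_A^{aa^*,b},\Gamma_A^{a'a'^*,b})\leq3\|a-a'\|_2\,,\\
\dist\bigl(GAP(\varrho),GAP(\varrho')\bigr)\leq3\|\varrho-\varrho'\|_1^{1/2}\,.
\end{gather*}
\end{lemma}

\begin{proof}
Let $y=su$ and $y'=s'u'$ with $s,s'\geq0$ and unit vectors $u,u'$. Then $|\tilde f(y)-\tilde f(y')|\leq(s+s')|s-s'|+ss'\|u-u'\|$, while $\|y-y'\|^2=(s-s')^2+ss'\|u-u'\|^2$. Therefore
\be\label{lip}
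|\tilde f(y)-\tilde f(y')|\leq\tfrac32\bigl(\|y\|+\|y'\|\bigr)\|y-y'\|\,.
\ee
The first two bounds follow from \eqref{repr} and the Cauchy--Schwarz inequality. The third follows in the same way, using the Powers--St\o rmer inequality $\|\sqrt\varrho-\sqrt{\varrho'}\|_2^2\leq\|\varrho-\varrho'\|_1$.
\end{proof}

\section{Results}

Throughout, $c_d$ denotes constants that depend only on $d=\dim\Hilbert_A$.

\subsection{GAP Measures From the Time Evolution of a Lattice System}

Let $\Lambda=(\ZZZ/L\ZZZ)^D$ and $N=L^D$. A \emph{nearest-neighbor Hamiltonian} is a sum $H=\sum_eh_e$ over the edges of $\Lambda$, where $h_e$ acts on the two sites of $e$ and $\|h_e\|\leq1$. We call $\beta\geq0$ \emph{admissible} if $D=1$ or $e^\beta\leq1+1/(64D^2)$.

\begin{thm}\label{thm:lattice}
For every $\varepsilon>0$, all $D,q,\gamma$, every admissible $\beta$, and every finite nonempty $A\subset\ZZZ^D$, there are $\delta>0$ and $r,L_0\in\mathbb N$ with the following property. For every $L\geq L_0$, every $r$-nonresonant nearest-neighbor Hamiltonian, every $\nu$ satisfying \eqref{gap}, and every initial state $\psi_0$ with
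\be\label{hyp}
S(\omega\|\sigma_\beta)\leq\delta N\,,
\ee
we have
\be\label{concl}
\frac1N\sum_{x\in\Lambda}\EEE\,\overline{\dist\bigl(\mu_{A+x}^{\psi_t,b},\Gamma_{A+x}^{\sigma_\beta,b}\bigr)}\leq\varepsilon\,.
\ee
If $H$ is also translation invariant, then every term of the sum is at most $\varepsilon$.
\end{thm}

By Markov's inequality, the distance is at most $\sqrt\varepsilon$ outside a fraction $\sqrt\varepsilon$ of the triples $(x,b,t)$. At $\beta=0$ the limit is the uniform distribution on the sphere. In general it is, to any given accuracy, a mixture of GAP measures indexed by the outcomes near $A$, whose number does not grow with $N$; see \eqref{Gamma0}. This bears on a question in \cite{Review} about the number of parameters of the limit.

The hypothesis \eqref{hyp} can be verified when separately thermalized systems are brought into contact.

\begin{prop}\label{prop:examples}
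Partition $\Lambda$ into $n$ sets, and write $H=\sum_jH_j+V$ with $H_j$ acting on the $j$-th set. Let $\sigma^{(j)}$ be the Gibbs state of $H_j$ at inverse temperature $\beta\geq 0$, and let $\psi_0=\bigotimes_j\psi^{(j)}$ with independent $\psi^{(j)}\sim GAP(\sigma^{(j)})$. If $H$ has simple spectrum, then the mean of $S(\omega\|\sigma_\beta)$ is at most $2\beta\|V\|+n\log2$.
\end{prop}

For example, take spin $\frac12$, $\beta=0$, $L$ even, and the partition into even and odd sites. At time zero, the conditional wave function of two neighboring spins is always a product vector. For almost every $H$, it later becomes nearly uniform on the sphere of $\CCC^2\otimes\CCC^2$, in the sense of \eqref{concl}. No unproved hypothesis enters this statement.

\subsection{GAP Measure From Weak Coupling at Any Temperature}

Now let the $N\geq2$ sites be systems immersed in a host with Hilbert space $\mathscr K$:
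\be\label{weakH}
H=\sum_{k=1}^Nh_k+H_{\mathscr K}+V\,,\qquad\|h_k\|\leq1\,,\quad\|V\|\leq\lambda N\,.
\ee
Here $h_k$ acts on site $k$. The host Hamiltonian $H_{\mathscr K}$, the basis of $\mathscr K$, and the form of $V$ are arbitrary. Let $\rho_{\beta,k}=e^{-\beta h_k}/\tr e^{-\beta h_k}$.

\begin{thm}\label{thm:weak}
For every nonresonant $H$ of the form \eqref{weakH}, every $\beta\geq0$, every $\psi_0$, and every test function $f$,
\be
\frac1N\sum_{k=1}^N\EEE\,\overline{\bigl|\mu_{\{k\}}^{\psi_t,b}(f)-GAP(\rho_{\beta,k})(f)\bigr|}
\leq c_q\Bigl[\frac{e^{2\beta}}\gamma\Bigl(\frac{S(\omega\|\sigma_\beta)+1}N+\beta\lambda\Bigr)\Bigr]^{1/6}.
\ee
\end{thm}

\subsection{GAP Measures From a Typical Product State}

\begin{thm}\label{thm:product}
Let $H$ be any nonresonant Hamiltonian on $(\CCC^q)^{\otimes N}$. Let $\psi_0$ be a product of independent uniformly distributed single-site states, independent of $b$, and let $\nu$ be uniform. Then, for every $A$ and every test function $f$,
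\be
\EEE_{\psi_0}\EEE\,\overline{\bigl|\mu_A^{\psi_t,b}(f)-\Gamma_A^{\omega,b}(f)\bigr|}\leq c_d\,(8/9)^{N/12}\,.
\ee
\end{thm}

This includes systems that do not thermalize, for which $\omega$ cannot be replaced by $\sigma_\beta$.

\subsection{GAP Measures From a General Reference State}

Let $\sigma>0$ be a density matrix on $\Hilbert$. Complements below include the factor $\mathscr K$. We call $\sigma$ \emph{$\kappa$-regular on $C\subseteq\Lambda$} if, for some operator $\tau>0$ acting outside $C$,
\be\label{regular}
I_C\otimes\tau\leq\sigma\leq\kappa\,I_C\otimes\tau\,.
\ee
This property passes to subsets of $C$. It is preserved when we dephase sites outside $C$, or take a diagonal matrix element at such sites.

For $A\subseteq B\subseteq\Lambda$, we call $\sigma$ \emph{$\eta$-screened for $(A,B)$} if the following holds for every product density matrix $\varphi$ on $B\setminus A$. As $X$ ranges over the nonzero positive operators acting outside $B$, the operators
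\be\label{screen}
\tr_{A^c}\bigl[(I_A\otimes\varphi\otimes X)\,\sigma\bigr]\,,
\ee
normalized to trace $1$, differ from each other by at most $\eta$ in trace norm.

\begin{thm}\label{thm:general}
There are numbers $\epsilon_d(r)$, tending to $0$ as $r\to\infty$, such that the following holds. Let $M\geq2$ and $\eta\leq1$. For $k=1,\ldots,M$ let $A_k\subseteq B_k\subseteq C_k\subseteq\Lambda$, with the $C_k$ disjoint and $\dim\Hilbert_{A_k}=d$. Suppose that $\sigma$ is $\kappa$-regular on each $C_k$ and $\eta$-screened for each $(A_k,B_k)$ and $(B_k,C_k)$. Then, for every $r$-nonresonant $H$, every $\psi_0$, and every test function $f$,
\be
\frac1M\sum_{k=1}^M\EEE\,\overline{\bigl|\mu_{A_k}^{\psi_t,b}(f)-\Gamma_{A_k}^{\sigma,b}(f)\bigr|}
\leq c_d\Bigl[\frac{\kappa\,(S(\omega\|\sigma)+1)}{\gamma M}\Bigr]^{1/6}+7\sqrt\eta+\epsilon_d(r)\,.
\ee
\end{thm}

No relation between $\sigma$ and $H$ is assumed. For instance, $\sigma$ may be a generalized Gibbs state.

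\section{Proofs}

\subsection{Averaging Over Time}

Fix $A$ and $b$, and put $p(z)=\tr\omega^z$; outcomes with $p(z)=0$ are omitted. Give the pair $(E,z)$ the probability $w_E\|\phi_E^z\|^2$. The conditional probability of $E$ given $z$, and its mean, are
\be\label{chi}
\pi(E|z)=\frac{w_E\|\phi_E^z\|^2}{p(z)}\,,\qquad
\chi_A=\sum_{E,z}\frac{w_E^2\|\phi_E^z\|^4}{p(z)}\leq1\,.
\ee
The following lemma is a version, for Lipschitz test functions, of the random-phase argument of \cite{Mark,Mok}.

\begin{lemma}\label{lem:time}
There are $\epsilon_d(r)\to0$ such that, for $r$-nonresonant $H$ and every test function $f$,
\[
\overline{\bigl|\mu_A^{\psi_t,b}(f)-\Gamma_A^{\omega,b}(f)\bigr|}\leq c_d\,\chi_A^{1/6}+\epsilon_d(r)\,.
\]
\end{lemma}

\begin{proof}
We first replace $\psi_t$ by $\psi(\theta)=\sum_Ee^{i\theta_E}\scp{\phi_E}{\psi_0}\phi_E$, with independent uniform phases $\theta_E$.

\emph{Variance.} The map $\theta\mapsto\psi(\theta)$ has Lipschitz constant $\max_E\sqrt{w_E}$. By Lemma~\ref{lem:cont} and the Poincar\'e inequality on the torus, $\mu_A^{\psi(\theta),b}(f)$ has variance at most $9\max_Ew_E$. If $w_E>0$, Cauchy--Schwarz gives $\sum_z\|\phi_E^z\|^4/p(z)\geq1$. Hence $\max_Ew_E^2\leq\chi_A$, and the standard deviation is at most $3\chi_A^{1/4}$.

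\emph{Mean.} Fix $z$. Put $v_E=\scp{\phi_E}{\psi_0}\phi_E^z/\sqrt{p(z)}$, so that $\sum_E\|v_E\|^2=1$, and put $\chi(z)=\sum_E\|v_E\|^4$. For $0<s\leq1$, let $f_s(y)=\EEE_\xi\tilde f(y+s\xi)$ with $\xi$ standard Gaussian in $\Hilbert_A$. From \eqref{lip}, differentiating the Gaussian density for the second bound,
\[
|f_s(y)-\tilde f(y)|\leq c_d\,s\,(1+\|y\|)\,,\qquad\|D^3f_s(y)\|\leq c_d\,s^{-2}(1+\|y\|)\,.
\]
Following Lindeberg, replace the coefficients in $\sum_Ee^{i\theta_E}v_E$ one at a time by independent standard complex Gaussians. Their first two moments agree, and all partial sums have second moment at most $1$. By Taylor's formula, the mean of $f_s$ changes in total by at most
\[
c_d\,s^{-2}\sum_E\|v_E\|^3\leq c_d\,s^{-2}\chi(z)^{1/2}\,.
\]
The Gaussian sum has covariance $\omega^z/p(z)$. Choose $s=\chi(z)^{1/6}$, multiply by $p(z)$, and sum over $z$. Since $\sum_zp(z)\chi(z)=\chi_A$, Jensen's inequality shows that the mean of $\mu_A^{\psi(\theta),b}(f)$ is within $c_d\chi_A^{1/6}$ of $\Gamma_A^{\omega,b}(f)$.

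\emph{Return to the time average.} With $Y_z=\psi^z/\sqrt{p(z)}$ we have $\mu_A^{\psi,b}(f)=\sum_zp(z)\tilde f(Y_z)$. Multiply $\psi_t$ by an independent uniform overall phase, which does not affect $\mu$. By $r$-nonresonance, all moments of $(Y_z,Y_{z'})$ of degree at most $2r$ are then the same under the time average as under independent phases. Under independent phases this vector is sub-Gaussian, with a constant depending only on $d$, by Hoeffding's inequality.

It follows that the two averages of $\tilde f(Y_z)\tilde f(Y_{z'})$ differ by an amount that tends to $0$ as $r\to\infty$, uniformly in all data except $d$. Indeed, take a sequence of counterexamples with $r\to\infty$. Along a subsequence, $f$ converges uniformly and the independent-phase laws converge weakly. The limit law is sub-Gaussian and thus determined by its moments. So both sequences of laws converge to it, with all moments, which is a contradiction. The same applies to $\tilde f(Y_z)$ alone. Summing with the weights $p(z)p(z')$ and $p(z)$ compares the second and first moments of $\mu(f)$ under the two averages, and the lemma follows.
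\end{proof}

\subsection{The Outcome Does Not Reveal the Eigenvector}

\begin{lemma}\label{lem:chi}
If $\sigma$ is $\kappa$-regular on $\{i\}$ for each of $m\geq1$ sites $i\notin A$, then
\[
\EEE\,\chi_A\leq\frac{96\,\kappa\,(S(\omega\|\sigma)+1)}{\gamma m}\,.
\]
\end{lemma}

\begin{proof}
Sample $b$ and then $(E,z)$ as above. We must bound the mean of $\pi(E|z)$. Put $S=S(\omega\|\sigma)$ and $\ell=\gamma m/(16\kappa)$.

\emph{Truncation.} Let $\sigma$ have eigenvalues $s_j$ and eigenvectors $e_j$. As in \cite{NS}, write
\[
S=\sum_{E,j}w_E|\scp{e_j}{\phi_E}|^2\log(w_E/s_j)\,.
\]
The negative terms have total size at most $\sum_{E,j}s_j|\scp{e_j}{\phi_E}|^2=1$. Let $u_E$ be the projection of $\phi_E$ to the span of the $e_j$ with $s_j\geq e^{-\ell}w_E$. Then
\be\label{trunc}
\sum_Ew_E\|\phi_E-u_E\|^2\leq\frac{S+1}\ell\,,\qquad w_E\scp{u_E}{\sigma^{-1}|u_E}\leq e^\ell\,.
\ee
If $\|\phi_E^z\|>2\|u_E^z\|$, then $\|\phi_E^z\|<2\|\phi_E^z-u_E^z\|$. This event therefore has probability at most $4(S+1)/\ell$. The event $p(z)<e^{-\ell}\tr\sigma^z$ has probability at most $e^{-\ell}$. Outside these two events,
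\be\label{pibound}
\pi(E|z)\leq4e^\ell w_E\frac{\|u_E^z\|^2}{\tr\sigma^z}\leq4e^\ell w_E\scp{u_E^z}{(\sigma^z)^{-1}|u_E^z}\,.
\ee

\emph{Contraction.} Fix $E$, and reveal the bases and outcomes outside $A$ one site at a time, treating $\mathscr K$ as a site. At a given stage, let $u$ and $\sigma'$ arise from $u_E$ and $\sigma$ by partial inner products with the basis vectors selected so far. Put $R=\scp u{\sigma'^{-1}|u}$, $y=\sigma'^{-1}u$, and $\|x\|_{\sigma'}^2=\scp x{\sigma'|x}$. Then $\|y\|^2_{\sigma'}=R$ and
\[
2\,\mathrm{Re}\scp xu-\|x\|_{\sigma'}^2=R-\|x-y\|_{\sigma'}^2\,.
\]
So $R$ is the maximum of the left side over $x$. If the next selected vector is $n$, the new value $R'$ is the maximum over vectors $x=n\otimes x'$. Thus
\[
R'=R-\min_{x'}\|y-n\otimes x'\|_{\sigma'}^2\leq R\,.
\]
Suppose the next site is one of the $m$ regular ones, so that $I\otimes\tau\leq\sigma'\leq\kappa I\otimes\tau$, and suppose $y\neq0$. Let $\varrho$ be the normalized reduced density matrix of $(I\otimes\tau)^{1/2}y$ at that site. The minimum is at least
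\[
\|y\|_{I\otimes\tau}^2\bigl(1-\scp n{\varrho|n}\bigr)\geq\kappa^{-1}R\,\bigl(1-\scp n{\varrho|n}\bigr)\,.
\]
The next basis $b^i$ is independent of everything revealed so far. Applying \eqref{gap} to $\varrho-I/q$ gives
\[
\EEE\max_{n\in b^i}\scp n{\varrho|n}\leq\bigl(\EEE\|P_{b^i}\varrho\|_2^2\bigr)^{1/2}\leq\bigl(1-\gamma(1-1/q)\bigr)^{1/2}\leq1-\gamma/4\,.
\]
Because of the maximum, the law of the outcome is irrelevant, and the conditional mean of $R'$ is at most $(1-\gamma/(4\kappa))R$. The mean of the final $R$ is therefore at most $e^{-4\ell}$ times its initial value. With \eqref{trunc} and \eqref{pibound},
\[
\EEE\,\chi_A\leq\frac{4(S+1)}\ell+e^{-\ell}+4e^{-2\ell}\leq\frac{6(S+1)}\ell\,.\qedhere
\]
\end{proof}

\subsection{Loss of Relative Entropy Under Incompatible Measurements}

The first half of the next proof is a stable form of Petz's equality case for data processing \cite{Petz}. It uses the interpolation method of \cite{JRSWW,FHSW}; see also \cite{CV}. The second half combines the estimates for different bases. The result is related in spirit to uncertainty relations with quantum memory \cite{Berta} and to complete entropy contraction \cite{GR}. For our purpose it is essential that $\sigma$ may correlate $C$ with the rest, and that the bound depends neither on $\dim\Hilbert$ nor on the size of $S(\rho\|\sigma)$.

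\begin{lemma}\label{lem:loss}
Let $\rho,\sigma$ be density matrices, with $\sigma$ $\kappa$-regular on $C$. Let $P_b=\prod_{i\in C}P_{b^i}$ and
\[
\Delta_b=S(\rho\|\sigma)-S(P_b\rho\|P_b\sigma)\,.
\]
There are an operator $a$ with $aa^*=\rho$ and an operator $T$ acting outside $C$ such that
\be\label{loss}
\|a-T\sigma^{1/2}\|_2^2\leq\frac\kappa\gamma\,\EEE\,\Delta_b\,.
\ee
\end{lemma}

\begin{proof}
By continuity and compactness we may assume $\rho>0$. Write $\rho_b=P_b\rho$ and $\sigma_b=P_b\sigma$. The range $\mathscr N_b$ of $P_b$ is a $*$-algebra, and $\tr(x\sigma)=\tr(x\sigma_b)$ for $x\in\mathscr N_b$; the same holds for $\rho$. The function
\[
J(\zeta)=\tr\bigl[\rho^{1-\zeta/2}\,\sigma^{\zeta/2}\,\sigma_b^{-\zeta/2}\,\rho_b^{\zeta/2}\bigr]
\]
is entire and bounded on the strip $0\leq\mathrm{Re}\,\zeta\leq1$. It satisfies $J(0)=1$, $J'(0)=-\Delta_b/2$, and $|J(is)|\leq1$ for real $s$. Set
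\[
a_s=\rho^{(1-is)/2}\sigma^{is/2}\,,\qquad T_{b,s}=\rho_b^{(1-is)/2}\sigma_b^{-(1-is)/2}\in\mathscr N_b\,.
\]
Then $a_sa_s^*=\rho$, and $a_s$ does not depend on $b$. Moreover,
\[
\|T_{b,s}\sigma^{1/2}\|_2^2=\tr(T_{b,s}\sigma_bT_{b,s}^*)=1\,,\qquad J(1+is)=\tr\bigl[a_s(T_{b,s}\sigma^{1/2})^*\bigr]\,.
\]
So the harmonic function $u=2-2\,\mathrm{Re}\,J$ is nonnegative on the left edge of the strip and equals $\|a_s-T_{b,s}\sigma^{1/2}\|_2^2$ at $1+is$. The Poisson formula for the strip gives, for $0<\vartheta<1$,
\[
u(\vartheta)\geq\int_{\mathbb R}\frac{\sin\pi\vartheta}{2(\cosh\pi s+\cos\pi\vartheta)}\,u(1+is)\,ds\,.
\]
Divide by $\vartheta$ and let $\vartheta\to0$. By Fatou's lemma,
\be\label{poisson}
\int_{\mathbb R}\frac\pi{2(\cosh\pi s+1)}\,\|a_s-T_{b,s}\sigma^{1/2}\|_2^2\,ds\leq\Delta_b\,.
\ee
The weight is a probability density. Averaging over $b$, we can therefore fix an $s$ with $\EEE\|a_s-T_{b,s}\sigma^{1/2}\|_2^2\leq\EEE\Delta_b$.

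Let $Qx=I_C\otimes q^{-|C|}\tr_Cx$. In the Hilbert--Schmidt inner product, $Q$ and $P_b$ are orthogonal projections. Each $\EEE P_{b^i}$ is positive, fixes the identity, and is at most $1-\gamma$ on traceless matrices. By independence, $\EEE P_b\leq Q+(1-\gamma)(1-Q)$, that is,
\be\label{poinc}
\gamma\|x-Qx\|_2^2\leq\EEE\|x-P_bx\|_2^2\,.
\ee
Put $\|x\|_\tau=\|x(I_C\otimes\tau)^{1/2}\|_2$, with $\tau$ from \eqref{regular}. Right multiplication by $(I_C\otimes\tau)^{1/2}$ commutes with $Q$ and $P_b$. Hence \eqref{poinc} holds also for $\|\cdot\|_\tau$, and $P_b$ is the orthogonal projection to $\mathscr N_b$ in this norm. By \eqref{regular}, $\|x\|_\tau^2\leq\|x\sigma^{1/2}\|_2^2\leq\kappa\|x\|_\tau^2$. With $x=a_s\sigma^{-1/2}$ and $T=Qx$ we obtain
\begin{align*}
\|a_s-T\sigma^{1/2}\|_2^2&\leq\kappa\|x-Qx\|_\tau^2\leq\frac\kappa\gamma\,\EEE\|x-P_bx\|_\tau^2\\
&\leq\frac\kappa\gamma\,\EEE\|x-T_{b,s}\|_\tau^2\leq\frac\kappa\gamma\,\EEE\|a_s-T_{b,s}\sigma^{1/2}\|_2^2\leq\frac\kappa\gamma\,\EEE\Delta_b\,.\qedhere
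\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

We first show that, for \emph{every} density matrix $\omega$,
\be\label{static}
\frac1M\sum_{k=1}^M\EEE\dist\bigl(\Gamma_{A_k}^{\omega,b},\Gamma_{A_k}^{\sigma,b}\bigr)\leq4\sqrt{\frac{\kappa\,S(\omega\|\sigma)}{\gamma M}}+7\sqrt\eta\,.
\ee

Let $\omega_k$ and $\sigma_k$ arise from $\omega$ and $\sigma$ by dephasing all sites of $C_1\cup\dots\cup C_k$ in the basis $b$. By monotonicity of the relative entropy, the losses $\Delta_k=S(\omega_{k-1}\|\sigma_{k-1})-S(\omega_k\|\sigma_k)$ satisfy
\be\label{telescope}
\Delta_k\geq0\,,\qquad\sum_k\Delta_k\leq S(\omega\|\sigma)\,.
\ee

Fix $k$ and the bases on $C_1,\ldots,C_{k-1}$. Write $A,B,C$ for $A_k,B_k,C_k$, and $\EEE_k$ for the average over the bases on $C$. The state $\sigma_{k-1}$ is $\kappa$-regular on $C$. Lemma~\ref{lem:loss} provides $a$ and $T$ with $aa^*=\omega_{k-1}$ and
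\[
\alpha^2:=\|a-T\sigma_{k-1}^{1/2}\|_2^2\leq\frac\kappa\gamma\,\EEE_k\Delta_k\,.
\]
We may take $T$ to minimize $\alpha$ among the operators acting outside $C$. Then, by Pythagoras' theorem, $\tilde\omega=T\sigma_{k-1}T^*$ has trace $1-\alpha^2$; in particular $\alpha\leq1$. The dephased sites lie outside $A$, so $\omega_{k-1}^z=\omega^z$ for all $z$. Lemma~\ref{lem:cont} gives
\be\label{step1}
\dist\bigl(\Gamma_A^{\omega,b},\Gamma_A^{\tilde\omega,b}\bigr)\leq3\alpha\,.
\ee

Let $y$ be the part of the outcome $z$ on $B\setminus A$, and let $\Pi_y$ be the corresponding projection. Let $\varrho_y$ be $\tr_{A^c}(\Pi_y\sigma)$, normalized to trace $1$, and put
\be\label{Gamma0}
\Gamma_0=\sum_y\tr(\Pi_y\sigma)\,GAP(\varrho_y)\,.
\ee
By screening for $(A,B)$, each normalized $\sigma^z$ is within $\eta$ of $\varrho_y$. So Lemma~\ref{lem:cont} gives
\be\label{step2}
\dist\bigl(\Gamma_A^{\sigma,b},\Gamma_0\bigr)\leq3\sqrt\eta\,.
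\ee

Now $\tilde\omega$ is the image of $\sigma$ under a completely positive map acting outside $C$. This has two consequences. First, each nonzero $\tilde\omega^z$ is of the form \eqref{screen} with $\varphi=\Pi_y$. After normalization it is therefore within $\eta$ of $\varrho_y$. Second, by screening for $(B,C)$ with $\varphi$ maximally mixed, the marginal of $\tilde\omega$ on $B$ is within $\eta$ of $1-\alpha^2$ times that of $\sigma$. This controls the weights of the outcomes $y$. Together,
\be\label{step3}
\dist\bigl(\Gamma_A^{\tilde\omega,b},\Gamma_0\bigr)\leq3\sqrt\eta+\eta+\alpha^2\,.
\ee
The bounds \eqref{step1}, \eqref{step2}, and \eqref{step3} add up to at most $4\alpha+7\sqrt\eta$. Averaging over $b$ and $k$, and using Jensen's inequality and \eqref{telescope}, we obtain \eqref{static}.

By Lemma~\ref{lem:time}, the $k$-th term in Theorem~\ref{thm:general} is at most
\be\label{errk}
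c_d\bigl(\EEE\chi_{A_k}\bigr)^{1/6}+\EEE\dist\bigl(\Gamma_{A_k}^{\omega,b},\Gamma_{A_k}^{\sigma,b}\bigr)+\epsilon_d(r)\,.
\ee
Apply Lemma~\ref{lem:chi} with one site from each of the other $M-1\geq M/2$ blocks, and apply \eqref{static}. If $\kappa(S(\omega\|\sigma)+1)\leq\gamma M$, the square root is dominated by the sixth root. Otherwise the bound is trivial, since $\chi_A\leq1$ and $\dist\leq2$. Thus the average of \eqref{errk} over $k$ obeys the bound of the theorem. \qed

\subsection{Regularity and Screening of Gibbs States}

\begin{lemma}\label{lem:gibbs}
Let $\beta$ be admissible and $H$ a nearest-neighbor Hamiltonian. There is $\kappa_0=\kappa_0(\beta,D)$ such that $\sigma_\beta$ is $\kappa_0^{|C|}$-regular on every $C$. For every finite $A$ and $\eta>0$ there is a cube $B\supseteq A$, independent of $H$ and $L$, such that for all large $L$ the state $\sigma_\beta$ is $\eta$-screened for $(A,B)$ and its translates.
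\end{lemma}

The tools are standard: Araki's estimates \cite{Araki,BCP} and Birkhoff's contraction \cite{Birkhoff} for $D=1$, and a cluster expansion at high temperature (compare \cite{Kliesch,RH}). We give proofs because the boundary operator $X$ in \eqref{screen} is arbitrary. Let $H_W$ denote the sum of the $h_e$ with $e\subseteq W$.

\begin{proof}[Proof for $D=1$]
Fix an edge $e$, let $H'$ be a sum of some of the other terms of $H$, and let $0\leq s\leq\beta/2$. Expand $e^{-sH'}h_ee^{sH'}$ in nested commutators. In a nonzero term, each new edge meets the arc covered so far. There are at most two choices that extend the arc. If the arc is extended $j$ times in all, every other step has at most $j+2$ choices. So the terms with $j$ extensions have total norm at most
\[
\sum_{n\geq j}\frac{\beta^n}{n!}\binom nj2^j(j+2)^{n-j}=\frac{(2\beta)^j}{j!}\,e^{\beta(j+2)}\,,
\]
which is summable in $j$. The operator $U(s)=e^{-s(H'+h_e)}e^{sH'}$ solves $U'=-U\,e^{-sH'}h_ee^{sH'}$. By Gronwall's inequality, $U_e=U(\beta/2)$ has two properties, uniformly in $H'$:
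\begin{itemize}
\item[(i)] $\|U_e^{\pm1}\|\leq K$ for some $K=K(\beta)$.
\item[(ii)] $\|U_e-U_e^{(\ell)}\|\to0$ as $\ell\to\infty$, where $U_e^{(\ell)}$ is formed from those terms of $H'$ that lie in the window of $2\ell$ sites centered on $e$.
\end{itemize}
Since $e^{-\beta(H'+h_e)}=e^{-\beta H'/2}U_e^*U_ee^{-\beta H'/2}$, this operator lies between $K^{-2}e^{-\beta H'}$ and $K^2e^{-\beta H'}$. Deleting the edges that meet $C$, one at a time, gives regularity with $\kappa_0=K^8$.

For screening, let $S_0\supseteq A$ be an arc of at least $2\ell$ sites. For $j=1,\ldots,m$, let $S_j$ consist of the next $2\ell$ sites on each side. Put $B=S_0\cup\dots\cup S_m$ and $S_{m+1}=\Lambda\setminus B$, and assume $|S_{m+1}|\geq2\ell$. Let $H_0=\sum_jH_{S_j}$.

The operator $e^{-\beta H/2}e^{\beta H_0/2}$ is a product of $2m+2$ operators $U_e$, one for each edge joining two different $S_j$. The windows of these edges are disjoint. By (i) and (ii), the product equals $(I+o(1))\bigotimes_eU_e^{(\ell)}$ as $\ell\to\infty$ with $m$ fixed. Hence, in the operator order, $e^{-\beta H}$ lies between $1-o(1)$ and $1+o(1)$ times
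\[
\hat\sigma=e^{-\beta H_0/2}\,(W_0\otimes\dots\otimes W_m)\,e^{-\beta H_0/2}\,.
\]
Here $W_j$ is the product of the two operators $U_e^{(\ell)*}U_e^{(\ell)}$ between $S_j$ and $S_{j+1}$, so $K^{-4}\leq W_j\leq K^4$.

Let $O\geq0$ act on $A$. The operator $e^{-\beta H_0/2}(O\otimes\varphi\otimes X)e^{-\beta H_0/2}$ is a product $\bigotimes_j\zeta_j$ of positive operators on the $S_j$. Only $\zeta_0$ depends on $O$, and only $\zeta_{m+1}$ depends on $X$. Scale $X$ so that $\tr\zeta_{m+1}=1$. Then $\tr[(O\otimes\varphi\otimes X)\hat\sigma]=\tr(Y_0\zeta_0)$, where
\[
Y_m=\tr_{S_{m+1}}(W_m\zeta_{m+1})\,,\qquad Y_{j-1}=\mathcal T_jY_j:=\tr_{S_j}\bigl[(W_{j-1}\otimes Y_j)\zeta_j\bigr]\,.
\]
Each $Y_j$ acts on the sites of $S_j$ in the windows of $W_j$. For $Y\geq0$, the operator $\mathcal T_jY$ lies between $K^{-4}\tr(Y\zeta_j)$ and $K^4\tr(Y\zeta_j)$.

Let $Y_j'$ belong to another boundary operator $X'$. Suppose $c_-Y_j'\leq Y_j\leq c_+Y_j'$, and put $c=\tr(Y_j\zeta_j)/\tr(Y_j'\zeta_j)\in[c_-,c_+]$. Then
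\[
\mathcal T_j(Y_j-c_-Y_j')\geq K^{-8}(c-c_-)\mathcal T_jY_j'\,,\qquad
\mathcal T_j(c_+Y_j'-Y_j)\geq K^{-8}(c_+-c)\mathcal T_jY_j'\,.
\]
So each step replaces $[c_-,c_+]$ by a subinterval whose length is smaller by the factor $1-K^{-8}$. At $j=m$ we may start from $[K^{-8},K^8]$. Choose first $m$ and then $\ell$ large. The operators \eqref{screen} for $X$ and $X'$ are then proportional up to factors arbitrarily close to $1$ in the operator order, which proves screening.
\end{proof}

\begin{proof}[Proof for $e^\beta\leq1+1/(64D^2)$]
Put $\Theta_W=e^{-\beta H_W}$. For a set $F$ of edges, with vertex set $\bar F$, let $v_F$ be the sum of the terms in the Taylor series of $e^{-\beta H}$ that use exactly the edges of $F$. It is self-adjoint, it factorizes over the connected components of $F$, and $\|v_F\|\leq(e^\beta-1)^{|F|}$. Sorting by the component that contains a given $i\in W$ yields
\be\label{KS}
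\Theta_W=\Theta_{W\setminus i}+\sum_Fv_F\,\Theta_{W\setminus\bar F}\,,
\ee
where $F$ runs over the connected edge sets in $W$ with $i\in\bar F$. Such a set with $n$ edges is traced by a walk of length $2n$ from $i$, so there are at most $(2D)^{2n}$ of them. Thus
\be\label{count}
\sum_{|F|=n}2^n\|v_F\|\leq8^{-n}\,.
\ee
We claim that
\be\label{half}
\tfrac12\Theta_{W\setminus i}\leq\Theta_W\leq\tfrac32\Theta_{W\setminus i}\,.
\ee
By induction on $|W|$, we have $\Theta_{W\setminus\bar F}\leq2^{|F|}\Theta_{W\setminus i}$, since $|\bar F|\leq|F|+1$. The two factors of each term in \eqref{KS} act on different sites, so $\pm v_F\Theta_{W\setminus\bar F}\leq2^{|F|}\|v_F\|\Theta_{W\setminus i}$. Now \eqref{count} gives \eqref{half}. Regularity follows, with $\kappa_0=3$.

For screening, let $\varphi_A$ be a product density matrix on $A$, and let $\tr X=1$. Put $\Phi=\varphi_A\otimes\varphi\otimes X$, $Z(W)=\tr(\Phi\Theta_W)$, and $g(W,i)=Z(W)/Z(W\setminus i)\in[\frac12,\frac32]$. By \eqref{KS}, $g(W,i)=1+\sum_Ft_F$ with $|t_F|\leq2^{|F|}\|v_F\|$. If $\bar F\subseteq B$, then
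\[
t_F=\tr(\Phi v_F)\,Z(W\setminus\bar F)/Z(W\setminus i)\,.
\]
The trace does not depend on $X$, and the ratio is a product of at most $|F|$ factors $1/g(W',i')$ with $i'\in\bar F$.

Let primes on $g$ and $t_F$ refer to another boundary operator $X'$. We claim that $|g(W,i)-g'(W,i)|\leq2^{-m}$ whenever $i$ has distance at least $m$ from $\Lambda\setminus B$. This is trivial for $m=0$. In the induction step, an $F$ with $n$ edges satisfies
\[
|t_F-t_F'|\leq2n\,2^n\|v_F\|\,2^{n-m}\,.
\]
For $n<m$ this follows from the product formula and the induction hypothesis, because $1/g\leq2$ and $|1/g-1/g'|\leq4|g-g'|$. For $n\geq m$ it follows from the bound on $|t_F|$. By \eqref{count}, the sum over $F$ is at most $2^{-m}\sum_{n\geq1}2n\,4^{-n}<2^{-m}$, which proves the claim.

Finally, $\varrho_X=\tr_{A^c}[(I_A\otimes\varphi\otimes X)\Theta_\Lambda]/Z(\Lambda\setminus A)$ does not depend on $\varphi_A$, and $\tr(\varphi_A\varrho_X)$ is a product of $|A|$ factors $g(W,i)$ with $i\in A$. Product density matrices span the operators on $\Hilbert_A$. Hence $\|\varrho_X-\varrho_{X'}\|_1\leq c_d2^{-m}$, where $m$ is the distance from $A$ to $\Lambda\setminus B$. Also $\tr\varrho_X\geq(q/2)^{|A|}\geq1$. Taking $B$ large proves screening.
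\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lattice}--\ref{thm:product}}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
The test functions form a compact set in the supremum norm. Choose an $\varepsilon/4$-net of $n$ of them, and put $\varepsilon'=\varepsilon/(2n)$. It suffices to prove \eqref{concl} with $\dist$ replaced by the difference on a single test function and $\varepsilon$ replaced by $\varepsilon'$.

Choose $\eta\leq1$ and $r$ with $7\sqrt\eta+\epsilon_d(r)\leq\varepsilon'/2$. Two applications of Lemma~\ref{lem:gibbs} give cubes $B\subseteq C$ containing $A$ such that $\sigma_\beta$ is $\eta$-screened for all translates of $(A,B)$ and $(B,C)$. For large $L$, the torus contains $M\geq N/(2^D|C|)$ disjoint translates of $C$. Apply Theorem~\ref{thm:general} to this family, with $\sigma=\sigma_\beta$ and $\kappa=\kappa_0^{|C|}$, and average over all translations of the family. Every position of $A$ then occurs equally often, and we obtain the bound
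\[
c_d\Bigl[\frac{2^D|C|\,\kappa}\gamma\Bigl(\delta+\frac1N\Bigr)\Bigr]^{1/6}+\frac{\varepsilon'}2\,.
\]
This is at most $\varepsilon'$ for small $\delta$ and large $L$.

If $H$ is translation invariant, its eigenvectors are invariant up to phases, since the spectrum is simple. So $\omega$ and $\sigma_\beta$ are invariant, and the quantity \eqref{errk} is the same for all translates of $A$. The bound on its average thus holds for each translate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $\sigma$ be the Gibbs state of $H-V$. The logarithms of the two partition functions differ by at most $\beta\|V\|$, so $S(\omega\|\sigma)\leq S(\omega\|\sigma_\beta)+2\beta\lambda N$. Since $\sigma$ is a product, it is $e^{2\beta}$-regular on $\{k\}$ and $0$-screened for $(\{k\},\{k\})$, and $\Gamma_{\{k\}}^{\sigma,b}=GAP(\rho_{\beta,k})$. Apply Theorem~\ref{thm:general} with $A_k=B_k=C_k=\{k\}$ and let $r\to\infty$.
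\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
A uniformly distributed unit vector $v\in\CCC^q$ satisfies $\EEE(|v\rangle\langle v|)^{\otimes2}\leq2I/(q(q+1))$. With $n=N-|A|$, this gives
\[
\EEE_{\psi_0}\sum_Ew_E^2\leq\Bigl(\frac2{q+1}\Bigr)^N,\qquad\EEE\sum_z\|\phi_E^z\|^4\leq\Bigl(\frac2{q+1}\Bigr)^n\quad\text{for every }E\,.
\]
The first of these estimates is known from \cite{HH}. The event $p(z)<sq^{-n}$ has probability at most $s$. So \eqref{chi} and the independence of $\psi_0$ and $b$ yield
\[
\EEE_{\psi_0}\EEE\,\chi_A\leq s+\frac{q^n}s\Bigl(\frac2{q+1}\Bigr)^{N+n}\leq s+\frac1s\Bigl(\frac{4q}{(q+1)^2}\Bigr)^N\leq s+\frac1s\Bigl(\frac89\Bigr)^N.
\]
Take $s=(8/9)^{N/2}$ and apply Lemma~\ref{lem:time} and Jensen's inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:examples}}

Here $\EEE$ averages over the initial state. Put $\rho_0=\bigotimes_j\sigma^{(j)}$ and $\bar w_E=\EEE w_E=\scp{\phi_E}{\rho_0|\phi_E}$, and let $s_E$ be the eigenvalues of $\sigma_\beta$. Then
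\[
\EEE\,S(\omega\|\sigma_\beta)=\sum_E\bar w_E\log\frac{\bar w_E}{s_E}+\EEE\sum_Ew_E\log\frac{w_E}{\bar w_E}\,.
\]
By monotonicity, the first term is at most $S(\rho_0\|\sigma_\beta)\leq2\beta\|V\|$.

For the second term, let $\Psi=\bigotimes_j\Psi_j$ with independent Gaussian vectors $\Psi_j$ of covariance $\sigma^{(j)}$. The law of $\psi_0$ is that of $\Psi/\|\Psi\|$, weighted by $\|\Psi\|^2$. With $y_E=|\scp{\phi_E}\Psi|^2$, the second term equals
\[
\sum_E\EEE\,y_E\log\frac{y_E}{\bar w_E}-\EEE\,\|\Psi\|^2\log\|\Psi\|^2\leq\sum_E\bar w_E\log\frac{\EEE\,y_E^2}{\bar w_E^2}\,,
\]
by Jensen's inequality applied to both parts. Wick's formula gives $\EEE(|\Psi_j\rangle\langle\Psi_j|)^{\otimes2}\leq2\,\sigma^{(j)}\otimes\sigma^{(j)}$. Hence $\EEE\,y_E^2\leq2^n\bar w_E^2$, and the second term is at most $n\log2$. \qed

\begin{thebibliography}{99}\small
\bibitem{Araki} H.~Araki, Gibbs states of a one dimensional quantum lattice, Commun.\ Math.\ Phys.\ 14, 120 (1969).
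\bibitem{Berta} M.~Berta, M.~Christandl, R.~Colbeck, J.~M.~Renes, R.~Renner, The uncertainty principle in the presence of quantum memory, Nature Phys.\ 6, 659 (2010).
\bibitem{Birkhoff} G.~Birkhoff, Extensions of Jentzsch's theorem, Trans.\ Amer.\ Math.\ Soc.\ 85, 219 (1957).
\bibitem{BCP} A.~Bluhm, \'A.~Capel, A.~P\'erez-Hern\'andez, Exponential decay of mutual information for Gibbs states of local Hamiltonians, Quantum 6, 650 (2022).
\bibitem{CV} E.~A.~Carlen, A.~Vershynina, Recovery map stability for the data processing inequality, arXiv:1710.02409.
\bibitem{Cotler} J.~S.~Cotler et al., Emergent quantum state designs from individual many-body wave functions, PRX Quantum 4, 010311 (2023).
\bibitem{FHSW} T.~Faulkner, S.~Hollands, B.~Swingle, Y.~Wang, Approximate recovery and relative entropy I, Commun.\ Math.\ Phys.\ 389, 349 (2022).
\bibitem{GR} L.~Gao, C.~Rouz\'e, Complete entropic inequalities for quantum Markov chains, Arch.\ Ration.\ Mech.\ Anal.\ 245, 183 (2022).
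\bibitem{GLMTZ} S.~Goldstein, J.~L.~Lebowitz, C.~Mastrodonato, R.~Tumulka, N.~Zangh\`\i, Universal probability distribution for the wave function of a quantum system entangled with its environment, arXiv:1104.5482.
\bibitem{GLTZ} S.~Goldstein, J.~L.~Lebowitz, R.~Tumulka, N.~Zangh\`\i, On the distribution of the wave function for systems in thermal equilibrium, arXiv:quant-ph/0309021.
\bibitem{HoChoi} W.~W.~Ho, S.~Choi, Exact emergent quantum state designs from quantum chaotic dynamics, Phys.\ Rev.\ Lett.\ 128, 060601 (2022).
\bibitem{HH} Y.~Huang, A.~W.~Harrow, arXiv:1907.13392.
\bibitem{ITV} C.~Igelspacher, R.~Tumulka, C.~Vogel, Grand-canonical typicality, arXiv:2601.03253.
\bibitem{JRW} R.~Jozsa, D.~Robb, W.~K.~Wootters, Lower bound for accessible information in quantum mechanics, Phys.\ Rev.\ A 49, 668 (1994).
\bibitem{JRSWW} M.~Junge, R.~Renner, D.~Sutter, M.~M.~Wilde, A.~Winter, Universal recovery maps and approximate sufficiency of quantum relative entropy, Ann.\ Henri Poincar\'e 19, 2955 (2018).
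\bibitem{Kliesch} M.~Kliesch, C.~Gogolin, M.~J.~Kastoryano, A.~Riera, J.~Eisert, Locality of temperature, Phys.\ Rev.\ X 4, 031019 (2014).
\bibitem{LPC} W.~Lee, S.~Pilatowsky-Cameo, S.~Choi, Sustained growth of quantum circuit complexity in many-body Hamiltonian dynamics, arXiv:2609.26885.
\bibitem{Review} D.~K.~Mark, M.~Endres, M.~Ippoliti, W.~W.~Ho, S.~Choi, Deep thermalization and Hilbert space ergodicity, arXiv:2609.30248.
\bibitem{Mark} D.~K.~Mark et al., A maximum entropy principle in deep thermalization and in Hilbert-space ergodicity, arXiv:2403.11970.
\bibitem{MS} M.~McGinley, T.~Schuster, The Scrooge ensemble in many-body quantum systems, arXiv:2511.17172.
\bibitem{Mok} W.-K.~Mok, T.~Haug, W.~W.~Ho, J.~Preskill, Nature is stingy: Universality of Scrooge ensembles in quantum many-body systems, arXiv:2601.00266.
\bibitem{Mori} T.~Mori, Weak eigenstate thermalization with large deviation bound, arXiv:1609.09776.
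\bibitem{MAMW} M.~P.~M\"uller, E.~Adlam, L.~Masanes, N.~Wiebe, Thermalization and canonical typicality in translation-invariant quantum lattice systems, arXiv:1312.7420.
\bibitem{NS} M.~Nussbaum, A.~Szko\l a, The Chernoff lower bound for symmetric quantum hypothesis testing, Ann.\ Statist.\ 37, 1040 (2009).
\bibitem{Petz} D.~Petz, Sufficient subalgebras and the relative entropy of states of a von Neumann algebra, Commun.\ Math.\ Phys.\ 105, 123 (1986).
\bibitem{RH} M.~S.~Rudolph, Z.~Holmes, Exploiting system geometry and spatial Markovianity to simulate quantum circuits, arXiv:2612.06180.
\bibitem{ST} N.~Shiraishi, H.~Tasaki, Nature abhors a vacuum: A simple rigorous example of thermalization in an isolated macroscopic quantum system, arXiv:2310.18880.
\bibitem{Tasaki} H.~Tasaki, Typicality of thermal equilibrium and thermalization in isolated macroscopic quantum systems, arXiv:1507.06479.
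\bibitem{WR} H.~Wilming, I.~Roth, High-temperature thermalization implies the emergence of quantum state designs, arXiv:2202.01669.
\end{thebibliography}

\end{document}
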